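\documentclass[10pt,twoside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Quantizable and nonquantizable Poisson orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Poisson structure of degree at most one on a
crossed product $S(V^*)\rtimes\Gamma$ is quantized by an explicit
algebra with the PBW property. Here $V$ is any finite dimensional
representation of any finite group $\Gamma$ in characteristic zero.
The bound on the degree is optimal: we give a quadratic Poisson
structure with no quantization. Hence the Hochschild complex of
$S(V^*)\rtimes\Gamma$ is in general not formal. For faithful real
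actions we also quantize all Poisson structures with zero identity
component, whatever their degree.
\end{abstract}
\maketitle

\section{Introduction}

A Poisson structure on an associative algebra $A$ is a Hochschild
class $\pi\in H^2(A,A)$ with $[\pi,\pi]=0$. It is quantizable if it
is the first order term of a formal deformation of $A$. For a
polynomial algebra, Kontsevich \cite{K} proved that the Hochschild
complex is a formal differential graded Lie algebra, so that all
Poisson structures are quantizable. We determine up to which
polynomial degree this conclusion survives for the local model of an
orbifold, the crossed product $A=S(V^*)\rtimes\Gamma$ by a finite
group acting linearly.

For a faithful action, a class in $H^2(A,A)$ consists of an
invariant bivector field and of twisted components, carried by the
elements of $\Gamma$ whose fixed space has codimension two
\cite{NPPT,HT}. Constant classes are quantized by algebras of the
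type studied in \cite{EG}. Halbout, Oudom and Tang \cite{HOT}
quantized the linear Poisson structures for faithful real actions,
provided that $\Gamma$ is abelian or preserves a complex structure.
They regarded this as evidence that the deformation theory of $A$ is
formal. Shepler and Witherspoon showed that every purely twisted
class is Poisson \cite[Theorem 9.2]{SW1}, and gave the PBW conditions
for arbitrary actions \cite{SW2}. For a linear Poisson structure
these conditions contain one further obstruction. Foster-Greenwood
and Kriloff \cite{FK1,FK2} cleared it by computation for the
permutation representation of the symmetric group and for two doubled
representations. The quantization of general Poisson orbifolds is
listed as an unsolved problem in \cite{SSS}.

Our first result, Theorem \ref{thm:linear}, is that every Poisson
structure of degree at most one has a PBW quantization, given by a
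closed formula. The group is arbitrary, the action need not be
faithful, and the field is any field of characteristic zero. No
classification of finite groups is used. We show that the last
obstruction vanishes by solving the defining relations approximately,
in matrices over the algebra attached to a stabilizer.

In higher degree, we prove that for a faithful real action every
purely twisted class is quantizable (Theorem \ref{thm:twisted}).
Kontsevich's formula is $GL(V)$-equivariant, so the identity
component of a Poisson structure is quantizable too. It is then
natural to expect that every Poisson structure on $A$ is quantizable.
This is false already in degree two. If a generator $\gamma$ of
$\mathbb Z_n$, $n\geq3$, rotates the $(u,v)$-plane in $\mathbb R^4$,
then
\[
(u^2+v^2)\,\partial_{z_1}\wedge\partial_{z_2}
+(z_1^2\gamma+z_2^2\gamma^{-1})\,\partial_u\wedge\partial_v
\]
is a Poisson structure with no quantization (Theorem
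\ref{thm:counter}). Thus the degree in Theorem \ref{thm:linear}
cannot be raised, and the formality suggested in \cite{HOT} fails.

Section 2 collects the cohomology, the PBW conditions and a
localization procedure. Section 3 treats degree at most one, Section
4 the twisted structures, and Section 5 the counterexamples.

\section{Preliminaries and notations}

Throughout, $k$ is a field of characteristic zero and $\Gamma$ is a
finite group acting linearly on a finite dimensional $k$-vector space
$V$. We put $S=S(V^*)$ and $A=S\rtimes\Gamma$. For $\gamma\in\Gamma$
let $N^\gamma=(1-\gamma)V$ and $l(\gamma)=\dim N^\gamma$. Then
$V=V^\gamma\oplus N^\gamma$, and we identify ${V^\gamma}^*$ with the
annihilator of $N^\gamma$. The elements with $l(\gamma)=0$ form the
kernel of the action.

\subsection{The Koszul complex and Poisson structures}\label{sec:koszul}

Let $C$ be an algebra with a homomorphism $\Gamma\to C^\times$. We
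give $C\otimes\wedge^\bullet V$ the tensor product multiplication and
write $[\ ,\ ]$ for the graded commutator. Let $\gamma_V$ denote the
action of $\gamma$ on the second factor alone. An element $X$ is
\emph{invariant} if it is fixed by the diagonal action, that is, if
\begin{equation}\label{eq:inv}
\gamma X\gamma^{-1}=\gamma_V^{-1}X\qquad(\gamma\in\Gamma).
\end{equation}
We view elements of $C\otimes\wedge^mV$ as alternating $C$-valued
forms on $V^*$, and write $\iota_x$ for contraction with $x\in V^*$.
An invariant $\theta\in C\otimes V$ is an equivariant map $V^*\to C$,
and $\theta^2(x,y)=[\theta(x),\theta(y)]$.

Take $C=A$ and let $\theta$ be the inclusion of $V^*$. Then
$\partial=[\theta,\cdot\,]$ is the Koszul differential. On
$S\gamma\otimes\wedge^\bullet V$ it is the exterior product with the
vector field $\nu_\gamma(v)=v-\gamma^{-1}v$, and each cohomology
class has a unique representative in
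\begin{equation}\label{eq:coh}
S({V^\gamma}^*)\gamma\otimes\wedge^{\bullet-l(\gamma)}V^\gamma
\otimes\wedge^{l(\gamma)}N^\gamma .
\end{equation}
The invariant part of the sum of these spaces is $H^\bullet(A,A)$
\cite{NPPT,NW}, and we always represent classes in this way. The
\emph{degree} of a class in $H^2(A,A)$ is the polynomial degree of
this representative. Since $\gamma$ acts on (\ref{eq:coh}) by
$\det\gamma$, invariant classes involve only elements of determinant
one. In particular, in $H^2(A,A)$ only $l(\gamma)=0$ and
$l(\gamma)=2$ occur.

A deformation of $A$ modulo $\hbar^m$ is a flat
$k[\hbar]/(\hbar^m)$-algebra $H$ with $H/\hbar H=A$. Since $k\Gamma$
is separable, $\Gamma$ lifts to $H$. By averaging, $\theta$ lifts to
an invariant element of $H\otimes V$. Then $\theta^2=\hbar X$, where
$X$ modulo $\hbar$ is a cocycle whose class $\pi$ is the first order
term of $H$. Adding $\hbar\theta'$ to $\theta$ adds $\partial\theta'$
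to this cocycle. So we can arrange that
\begin{equation}\label{eq:normal}
\theta^2\equiv\hbar\pi\pmod{\hbar^2}.
\end{equation}

A class is Poisson exactly when it is the first order term of a
deformation modulo $\hbar^3$. By the main theorem of \cite{NW}, which
extends \cite{HT}, the Gerstenhaber bracket is
\begin{equation}\label{eq:bracket}
[X,Y]=\sum_{\alpha,\beta}\mathrm{pr}_{\alpha\beta}\{X_\alpha,Y_\beta\},
\end{equation}
where $\{\ ,\ \}$ is the Schouten bracket, and $\mathrm{pr}_\gamma$
restricts the coefficients to $V^\gamma$ and projects onto
(\ref{eq:coh}).

\subsection{The conditions for PBW}\label{sec:pbw}

Let $\lambda=\sum\lambda_\gamma\gamma\in H^2(A,A)$ be linear. Each
$\lambda_\gamma$ is a linear map $V\to\wedge^2V$, and extends to an
odd derivation $\delta_\gamma$ of $\wedge^\bullet V$. When
$l(\gamma)=2$ we fix a generator $\omega_\gamma$ of
$\wedge^2N^\gamma$. Then
\[
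\lambda_\gamma=u_\gamma\omega_\gamma\quad\text{with }
u_\gamma\in{V^\gamma}^*,\qquad
\delta_\gamma=\omega_\gamma\wedge\iota_{u_\gamma}.
\]
On $C\otimes\wedge^\bullet V$ we define
$\delta X=\sum_\gamma\delta_\gamma(X)\,\gamma$. For the tautological
$\theta$ we have $\delta\theta=\lambda$.

\begin{lemma}\label{lem:der}
The operator $\delta$ is an odd derivation of the algebra of
invariant elements of $C\otimes\wedge^\bullet V$.
\end{lemma}

\begin{proof}
It preserves invariants because $\lambda$ is invariant. If $Y$ is
invariant, then $\gamma Y\gamma^{-1}-Y$ lies in the ideal generated
by $N^\gamma$, by (\ref{eq:inv}). For $l(\gamma)=0$ this ideal is
zero, and for $l(\gamma)=2$ it is killed by $\omega_\gamma$. In both
cases $\delta_\gamma(X)Y\gamma=\delta_\gamma(X)\gamma Y$. The Leibniz
rule for $\delta$ now follows from that for $\delta_\gamma$.
\end{proof}

Let $B\in\hbar\,k[\hbar]\Gamma\otimes\wedge^2V$ be invariant, and let
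$C$ be a $k[\hbar]$-algebra. For an invariant $\theta\in C\otimes V$
put $\Omega=\theta^2-\hbar\,\delta\theta-B$. Lemma \ref{lem:der}
gives $\delta(\theta^2)=-[\theta,\delta\theta]$, and therefore
\begin{equation}\label{eq:bianchi}
[\theta,\Omega]-\hbar\,\delta\Omega
=\hbar^2\delta^2\theta-[\theta,B]+\hbar\,\delta B .
\end{equation}
Now take $C=T(V^*)\rtimes\Gamma[\hbar]$ with its tautological
$\theta$, and let $H$ be the quotient by the relations $\Omega=0$. If
\begin{equation}\label{eq:pbw}
[\theta,B]=\hbar^2\delta^2\theta\qquad\text{and}\qquad\delta B=0,
\end{equation}
then $H$ has the \emph{PBW property}: the ordered monomials in a
basis of $V^*$, multiplied by the elements of $\Gamma$, form a
$k[\hbar]$-basis. Indeed they span, and they are independent by the
Braverman--Gaitsgory criterion \cite{BG} in the form \cite[Theorem
3.1]{SW2}, applied over $k(\hbar)$. Conditions (i) and (ii) of that
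theorem ask for invariance and for $\partial\lambda=0$. For
representatives in (\ref{eq:coh}), conditions (iii) and (iv) are
(\ref{eq:pbw}). Writing them as curvature identities goes back to
Positselski \cite{P}.

The first condition in (\ref{eq:pbw}) is linear in $\theta$. It can
therefore be checked in $A$, and it then holds for every invariant
$\theta$ in every $C$.

\subsection{Localization along an orbit}\label{sec:local}

We use the centralizer construction of Bezrukavnikov and Etingof
\cite{BE}. Let $p\in V$ have stabilizer $P$, and let $S_p$ be the
local ring at $p$. Let $L$ be a deformation modulo $\hbar^m$,
containing $P$, of $S\rtimes P$ or of a localization of it inside
$S_p\rtimes P$. Consider the elements of $L$ which reduce to
$P$-invariant functions not vanishing at $p$. Their adjoint actions
are nilpotent, so they form an Ore set. Inverting them gives a
deformation $L_p$ of $S_p\rtimes P$. Put
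\[
M=\mathrm{End}_{L_p}(k\Gamma\otimes_{kP}L_p),
\]
the endomorphisms of a free right module. This algebra contains
$\Gamma$. For $q=\gamma p$ it contains the projection $e_q$ onto
$\gamma\otimes L_p$. We have
\[
\gamma e_q=e_{\gamma q}\gamma,\qquad e_pMe_p=L_p,\qquad
M/\hbar M=\bar A:=\Big(\prod_{q\in\Gamma p}S_q\Big)\rtimes\Gamma .
\]
The \emph{diagonal part} of $X$ is $\sum_qe_qXe_q$, and the rest is
its off-diagonal part. Every $P$-invariant element of
$L_p\otimes\wedge^\bullet V$ extends uniquely to an invariant
diagonal element of $M\otimes\wedge^\bullet V$.

If $\gamma q\neq q$, the summand $S_q\gamma$ of $\bar A$ is
off-diagonal, and its Koszul complex is acyclic because
$\nu_\gamma(q)\neq0$. If $\gamma q=q$, the summand is diagonal, and
its cohomology is represented by (\ref{eq:coh}) with
$S({V^\gamma}^*)$ localized at $q$. As before, invariant classes
involve only elements of determinant one.

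\section{PBW property for Poisson structures of degree at most one}

Let $\pi=\lambda+c\in H^2(A,A)$, with $\lambda$ linear and $c$
constant. For $l(\gamma)=4$, choose a basis $v_1,\dots,v_4$ of
$N^\gamma$, and let $x_1,\dots,x_4$ be the dual linear forms
vanishing on $V^\gamma$. Define
\begin{equation}\label{eq:b}
b_\gamma=\frac12\sum_{i=1}^4\
\sum_{\substack{\alpha\beta=\gamma\\ l(\alpha)=l(\beta)=2}}
\iota_{x_i}\delta_\beta\delta_\alpha\big((1-\gamma^{-1})^{-1}v_i\big),
\qquad b=\sum_{l(\gamma)=4}b_\gamma\gamma,
\end{equation}
where $1-\gamma^{-1}$ is inverted on $N^\gamma$.

\begin{theorem}\label{thm:linear}
Let $V$ be any finite dimensional representation of a finite group
$\Gamma$ in characteristic zero, and let $\pi$ be a Poisson structure
of degree at most one on $S(V^*)\rtimes\Gamma$. Then
\[
H_\pi=T(V^*)\rtimes\Gamma[\hbar]\Big/
\big\langle xy-yx-\hbar\,\pi(x,y)-\hbar^2b(x,y)\ :\ x,y\in V^*\big\rangle
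\]
has the PBW property. In particular, $\pi$ is quantizable.
\end{theorem}

\subsection{Two vanishing results}

\begin{lemma}\label{lem:planes}
Let $l(\alpha)=l(\beta)=2$. If $N^\alpha\cap N^\beta\neq0$, then
$\delta_\beta\omega_\alpha=0$. If $N^\alpha\cap N^\beta=0$, then
$N^{\alpha\beta}=N^\alpha\oplus N^\beta$.
\end{lemma}

\begin{proof}
As $u_\beta$ vanishes on $N^\beta$, we have
$\delta_\beta\omega_\alpha=\iota_{u_\beta}(\omega_\beta\wedge\omega_\alpha)$.
This gives the first claim. In the second case, $\alpha\beta v=v$
implies $\beta v-v=\alpha^{-1}v-v\in N^\alpha\cap N^\beta=0$. So
$V^{\alpha\beta}$ is the fixed space of the group generated by
$\alpha$ and $\beta$. By complete reducibility, $N^\alpha+N^\beta$ is
a complement to this space. Hence $l(\alpha\beta)=4$, and the
inclusion $N^{\alpha\beta}\subset N^\alpha+N^\beta$ is an equality.
\end{proof}

The next proposition is the main point of the proof.

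\begin{proposition}\label{prop:key}
Assume that $\lambda$ is supported on elements with $l=2$. Let
$b\in k\Gamma\otimes\wedge^2V$ be invariant, supported on elements
with $l=4$, and such that $\delta^2\theta=[\theta,b]$. Then
$(\delta b)_\gamma=0$ whenever $l(\gamma)\leq3$.
\end{proposition}

\begin{proof}
Fix $\gamma$ with $l(\gamma)\leq3$. Choose $p\in V^\gamma$ generic,
so that its stabilizer $P$ fixes $V^\gamma$ pointwise. Then
$V^P=V^\gamma$, and $N^\alpha\subset N^\gamma$ for all $\alpha\in P$.
Two planes in $N^\gamma$ always meet, so Lemma \ref{lem:planes} gives
\begin{equation}\label{eq:rank3}
\delta_\beta\omega_\alpha=0\qquad
(\alpha,\beta\in P,\ l(\alpha)=l(\beta)=2).
\end{equation}
Hence $\sum_{\alpha\in P}\lambda_\alpha\alpha$ satisfies
(\ref{eq:pbw}) for the group $P$, with $B=0$. Let $L$ be the
resulting deformation of $S\rtimes P$ modulo $\hbar^4$. Its
tautological element $\theta_P$ satisfies
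\begin{equation}\label{eq:thetaP}
\theta_P^2=\hbar\sum_{\alpha\in P}\delta_\alpha(\theta_P)\alpha
\ \in\ L\otimes\wedge^2N^\gamma .
\end{equation}
Form the algebra $M$ of Section \ref{sec:local}. For an invariant
$\theta\in M\otimes V$ put
$\Omega=\theta^2-\hbar\,\delta\theta-\hbar^2b$. By
(\ref{eq:bianchi}),
\begin{equation}\label{eq:bianchi2}
[\theta,\Omega]-\hbar\,\delta\Omega=\hbar^3\delta b .
\end{equation}
We will choose $\theta$ so that the left side can be computed.

\medskip\noindent{\bf Step I:} we make $\Omega$ divisible by
$\hbar^2$.

Let $\theta_0$ be the invariant diagonal extension of $\theta_P$. By
(\ref{eq:thetaP}), $\theta_0^2$ is the diagonal part of
$\hbar\,\delta\theta_0$. Choose
$a_\alpha\in(\prod_qS_q)\otimes N^\alpha$ as follows. Its component
at $q$ is zero if $\alpha q=q$ or $\lambda_\alpha=0$. Otherwise it
solves $\nu_\alpha\wedge a_\alpha=\lambda_\alpha$, which is possible
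since $\nu_\alpha(q)$ is a nonzero vector of the plane $N^\alpha$.
After averaging, $\sum a_\alpha\alpha$ is invariant. Lift it to an
invariant off-diagonal $\theta_1\in M\otimes V$.

Modulo $\hbar$, the element $[\theta_0,\theta_1]$ is the off-diagonal
part of $\delta\theta_0$. So for $\theta=\theta_0+\hbar\theta_1$ we
have $\Omega=\hbar^2\Omega'$. By (\ref{eq:bianchi2}), the reduction
$\bar\Omega'$ of $\Omega'$ modulo $\hbar$ is an invariant cocycle.
Both $[\theta_0,\theta_1]$ and $b$ are off-diagonal, the latter
because no element with $l=4$ fixes a point of $\Gamma p$. Therefore
$\bar\Omega'$ and $\theta_1^2-\delta\theta_1$ have the same diagonal
part modulo $\hbar$.

\medskip\noindent{\bf Step II:} the component of $\bar\Omega'$ at an
element $\varepsilon$ with $l(\varepsilon)=0$ vanishes.

This component is diagonal, so it equals
\[
\sum_{\alpha\beta=\varepsilon}\big(T(\alpha,\beta)-\delta_\beta a_\alpha\big),
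\qquad T(\alpha,\beta)=a_\alpha\wedge\alpha_S(a_\beta),
\]
where $\alpha_S$ acts on the coefficient functions only. In each term
$N^\alpha=N^\beta$, and thus $\delta_\beta a_\alpha=0$. We need only
consider $\alpha$ with $l(\alpha)=2$ and $\det\alpha=1$. Then
$\alpha_V$ fixes $T(\alpha,\beta)$. Put
$\beta'=\alpha\beta\alpha^{-1}$, so that $\beta'\alpha=\varepsilon$.
Invariance gives $\alpha_V\alpha_Sa_\beta=a_{\beta'}$ and
$\alpha_Va_\alpha=\alpha_S^{-1}a_\alpha=\beta'_Sa_\alpha$. Hence
\[
T(\alpha,\beta)=\alpha_VT(\alpha,\beta)
=\beta'_S(a_\alpha)\wedge a_{\beta'}=-T(\beta',\alpha).
\]
The map $(\alpha,\beta)\mapsto(\beta',\alpha)$ permutes these
factorizations of $\varepsilon$, so the sum is zero.

\medskip\noindent{\bf Step III:} we evaluate (\ref{eq:bianchi2}).

Adding an invariant term $\hbar^2\theta_2$ to $\theta$ adds
$\partial\theta_2$ to $\bar\Omega'$. By Step II and the description
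of the cohomology in Section \ref{sec:local}, we may thus assume that
$\bar\Omega'$ is diagonal and that
\[
e_p\Omega'e_p=E+\hbar X,\qquad
E=\sum_{\alpha\in P,\ l(\alpha)=2}f_\alpha\,\omega_\alpha\,\alpha .
\]
Here $X\in L_p\otimes\wedge^2V$, and $f_\alpha\in L_p$ is a quotient
of two noncommutative polynomials in the elements $\theta_P(w)$,
$w\in{V^\alpha}^*$. For such $w$, equation (\ref{eq:thetaP}) and
$\wedge^4N^\gamma=0$ give
\[
[\theta_P(w),\theta_P]\,\omega_\alpha
=\iota_w(\theta_P^2)\,\omega_\alpha
=\iota_w(\theta_P^2\,\omega_\alpha)=0 .
\]
By the Leibniz rule, $[\theta_P,f_\alpha]\,\omega_\alpha=0$. Also
$\omega_\alpha\alpha$ commutes with $\theta_P$, by (\ref{eq:inv}).
Thus $[\theta_P,E]=0$.

Since $\bar\Omega'$ is diagonal and $\theta_1$ is off-diagonal, we
have modulo $\hbar$
\[
e_p[\theta_1,\Omega']e_p\equiv0,\qquad
e_p(\delta\Omega')e_p\equiv\sum_{\beta\in P}\delta_\beta(E)\beta=0,
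\]
the last equality by (\ref{eq:rank3}). Multiplying
(\ref{eq:bianchi2}) by $e_p$ on both sides therefore leaves
$\hbar^3[\theta_P,X]=\hbar^3e_p(\delta b)e_p$. By flatness, the
reduction $\bar X$ of $X$ satisfies
\[
(\delta b)_\gamma=\nu_\gamma\wedge\bar X_\gamma
\quad\text{in }S_p\otimes\wedge^3V .
\]
The left side is constant and the right side vanishes at $p$. So
$(\delta b)_\gamma=0$.
\end{proof}

\subsection{Quantization in the general case}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We check (\ref{eq:pbw}) for $B=\hbar c+\hbar^2b$. By (\ref{eq:inv})
and the form of $c$, we have $[\theta,c]=0$ for every invariant
$\theta$. It remains to show that $b$ is invariant and that
\[
\delta c=0,\qquad\delta^2\theta=[\theta,b],\qquad\delta b=0 .
\]

\noindent{\bf Step I:} the first two equations.

As $\pi$ is Poisson, there is a deformation modulo $\hbar^3$ in which
$\theta^2=\hbar(\delta\theta+c)+\hbar^2X$, with $\theta$ and $X$
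invariant. Equation (\ref{eq:bianchi}) with $B=\hbar c$ gives
$\partial X=\delta^2\theta+\delta c$ in $A\otimes\wedge^3V$. Now
$\partial$ raises the polynomial degree by one. Hence $\delta c=0$
and $\delta^2\theta=\partial b'$, where $b'$ is the constant part of
$X$. Explicitly,
\begin{equation}\label{eq:Q}
Q_\gamma(v)=(v-\gamma^{-1}v)\wedge b'_\gamma\quad(v\in V),
\qquad\text{where }Q_\gamma=\sum_{\alpha\beta=\gamma}\delta_\beta\delta_\alpha .
\end{equation}

We claim that $Q_\gamma$ vanishes on $V$ unless $l(\gamma)=4$. By
Lemma \ref{lem:planes}, the pairs with $l(\alpha)=l(\beta)=2$
contribute only when $l(\gamma)=4$. For the other pairs $l(\gamma)$
is $0$ or $2$. By (\ref{eq:Q}), $Q_\gamma$ vanishes on $V^\gamma$,
which settles the case $l(\gamma)=0$.

Let $l(\gamma)=2$ and $v\in N^\gamma$. If $l(\beta)=0$, then
$N^\alpha=N^\gamma$ and $\delta_\alpha v=0$. If $l(\alpha)=0$, then
$\delta_\beta\delta_\alpha v$ is divisible by $\omega_\gamma$. So
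$Q_\gamma(v)\in\wedge^2N^\gamma\otimes V^\gamma$. On the other hand,
$b'_\gamma$ is fixed by $\gamma$, so it lies in
$\wedge^2V^\gamma\oplus\wedge^2N^\gamma$. Then (\ref{eq:Q}) puts
$Q_\gamma(v)$ in $N^\gamma\otimes\wedge^2V^\gamma$. Thus
$Q_\gamma(v)=0$, and the claim follows.

We may therefore discard the components of $b'$ with $l\neq4$. For
$l(\gamma)=4$, Lemma \ref{lem:planes} gives
$Q_\gamma(V)\subset\wedge^3N^\gamma$, and then (\ref{eq:Q}) forces
$b'_\gamma\in\wedge^2N^\gamma$. Consequently
$\sum_i\iota_{x_i}(v_i\wedge b'_\gamma)=2b'_\gamma$. Comparing with
(\ref{eq:b}) we get $b'=b$. In particular $b$ is invariant.

\medskip\noindent{\bf Step II:} $(\delta b)_\gamma=0$ for
$l(\gamma)\geq4$.

For invariant $X$ we have
\[
\delta^2X=\sum_\gamma Q_\gamma(X)\gamma,\qquad
[X,b]=\sum_\gamma b_\gamma\wedge(X-\gamma_V^{-1}X)\,\gamma .
\]
Both operations are derivations on invariants, and they agree in
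exterior degree one. So they agree on $\theta\theta'$, where
$\theta,\theta'$ are the two tautological elements for
$C=T(V^*\oplus V^*)\rtimes\Gamma$. Comparing coefficients shows that
$Q_\gamma=b_\gamma\wedge(1-\gamma_V^{-1})$ on $\wedge^2V$. Hence the
two operations agree on all invariants of exterior degree two, and
\[
[\delta\theta,b]=\delta^3\theta=\delta[\theta,b]
=[\delta\theta,b]-[\theta,\delta b].
\]
Thus $\partial(\delta b)=0$. This means that the trivector
$(\delta b)_\gamma$ has zero exterior product with every vector of
$N^\gamma$. It must vanish if $l(\gamma)\geq4$.

\medskip\noindent{\bf Step III:} $(\delta b)_\gamma=0$ for
$l(\gamma)\leq3$.

Let $\lambda'$ be the part of $\lambda$ supported on $l=2$, with
associated operator $\delta'$. By Lemma \ref{lem:planes} and Step I,
${\delta'}^2\theta=\delta^2\theta=[\theta,b]$. The difference
$\delta b-\delta'b$ is supported on $l=4$. Proposition
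\ref{prop:key}, applied to $\lambda'$, completes the proof.
\end{proof}

\section{Quantization of twisted Poisson structures}

\begin{theorem}\label{thm:twisted}
Let $\Gamma$ act faithfully on $V$. Assume that $k=\mathbb R$, or
more generally that no $\gamma\in\Gamma$ has $l(\gamma)=3$ and
$\det\gamma=1$. Then every class $\pi\in H^2(A,A)$ with zero identity
component is quantizable.
\end{theorem}

Over $\mathbb R$ we have $\det\gamma=(-1)^{l(\gamma)}$, so the second
assumption is indeed more general. Put $G=\Gamma\cap SL(V)$. This
group supports $\pi$ and has no element with $l=1$ or $l=3$. We apply
Section 2 to $G$, and write $Z=S^G$ and
$e=|G|^{-1}\sum_{\gamma\in G}\gamma$.

\begin{lemma}\label{lem:skew}
Let $\varphi$ be a $G$-invariant Hochschild $2$-cocycle of $S$ with
values in $S\rtimes G$ or in $\bar A$. Let the bivector field $\xi$
be the identity component of its class. Then
$\varphi(f,f')-\varphi(f',f)=\xi(df,df')$ for $f,f'\in Z$.
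\end{lemma}

\begin{proof}
Since $Z$ is central, the left side vanishes on coboundaries and
depends $Z$-linearly on the class. The twisted classes are
$Z$-torsion and the coefficient algebra is torsion free, so they
contribute zero. The class $\xi$ is represented by
$\frac12\xi(d\,\cdot,d\,\cdot)$, for which the formula is clear.
\end{proof}

Consider products $(f\alpha)*(f'\beta)=\mu(f,{}^\alpha\!f')\alpha\beta$
on $S\rtimes G[\hbar]/(\hbar^{n+1})$. Here
$\mu=\sum_{j\leq n}\hbar^j\mu_j$, the map $\mu_0$ is the product of
$S$, and the other $\mu_j:S\otimes S\to S\rtimes G$ are normalized
$G$-equivariant cochains. Call $*$ \emph{admissible} if it is
associative and its corner algebra at $e$, which deforms $Z$, is
commutative.

\begin{lemma}\label{lem:extend}
An admissible product modulo $\hbar^{n+1}$ extends to an admissible
product modulo $\hbar^{n+2}$.
\end{lemma}

\begin{proof}
{\bf Step I:} local models.

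Let $\gamma\in G$ have $l(\gamma)\in\{0,2\}$, and let $p\in V^\gamma$
be generic, with stabilizer $P\subset G$. If $\gamma=1$, take
$L=S[\hbar]/(\hbar^{n+2})$. Otherwise $P\subset SL(N^\gamma)$. Let
$x,y$ be coordinates on $N^\gamma$ and let $R$ be the local ring of
$V^\gamma$ at $p$. For a class function
$c:P\setminus\{1\}\to\hbar R[\hbar]$, take
\[
L=R\langle x,y\rangle\rtimes P[\hbar]\Big/
\Big\langle\hbar^{n+2},\ [x,y]-\sum_{\alpha\neq1}c_\alpha\alpha\Big\rangle,
\]
with $R$ central. This is a symplectic reflection algebra with $t=0$.
Such algebras have the PBW property, and their corner at the
symmetrizing idempotent of $P$ is commutative (\cite[Theorems 1.3 and
1.6]{EG}; see also \cite{CBH}). Both properties are polynomial
identities in the parameters, so they hold over $R[\hbar]$. Let
$M(c)$ be the algebra built from $L$ in Section \ref{sec:local}. Then
$eM(c)e$ is a localization of that corner, so it is commutative.

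\medskip\noindent{\bf Step II:} for a suitable $c$, the map
$S\rtimes G\to\bar A$ lifts to a homomorphism $\rho$ from the product
$*$ to $M(c)/\hbar^{n+1}$ which is the identity on $G$.

Suppose that $\rho$ is constructed modulo $\hbar^m$, with $m\leq n$.
Lift its restriction to $S$ linearly and equivariantly, and put
$\rho(f\alpha)=\rho(f)\alpha$. Then
\[
\rho(f)\rho(f')-\rho(f*f')\equiv\hbar^m\varphi(f,f')\pmod{\hbar^{m+1}}
\]
for an invariant cocycle $\varphi$ with values in $\bar A$. Both
corners at $e$ are commutative, so
$(\varphi(f,f')-\varphi(f',f))e=0$ for $f,f'\in Z$. The differentials
of invariants span the cotangent space at a generic point. By Lemma
\ref{lem:skew}, the class of $\varphi$ has zero identity component.

This class is therefore given by
$\sum_{\alpha\in P\setminus\{1\}}h_\alpha\alpha\,\partial_x\wedge\partial_y$
for an $R$-valued class function $h$. Replacing $c$ by $c-\hbar^mh$
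does not change $M(c)$ modulo $\hbar^m$, and it subtracts exactly
this class from that of $\varphi$. So we may assume that $\varphi$ is
a coboundary, and then $\rho$ can be corrected modulo $\hbar^{m+1}$.

\medskip\noindent{\bf Step III:} the extension.

Let $o\in H^3(S\rtimes G,S\rtimes G)$ be the obstruction to extending
$*$. It is the class of the coefficient of $\hbar^{n+1}$ in the
associator, computed with $\mu_{n+1}=0$. Lift $\rho$ linearly once
more, with defect $\hbar^{n+1}\varphi$. Since $M(c)$ is associative
and flat modulo $\hbar^{n+2}$, the image of that coefficient in
$\bar A$ is, up to sign, the coboundary of $\varphi$. Hence
$o_\gamma$ vanishes after localization at $p$. The module
(\ref{eq:coh}) is free over $S({V^\gamma}^*)$, so $o_\gamma=0$. By
the assumption on $G$, all components of $o$ have
$l(\gamma)\in\{0,2\}$. Thus $o=0$, and an associative extension
$\mu_{n+1}$ exists.

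The commutator in its corner at $e$ is $\hbar^{n+1}$ times a skew
biderivation of $Z$. The map $V\to V/G$ is \'etale outside a set of
codimension at least two, so this biderivation comes from an
invariant polynomial bivector field $\xi$ on $V$. Subtracting the
cocycle $\frac12\xi(d\,\cdot,d\,\cdot)$ from $\mu_{n+1}$ makes the
extension admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Choose a normalized $\Gamma$-equivariant cocycle
$\mu_1:S\otimes S\to S\rtimes G$ representing $\pi$. By Lemma
\ref{lem:skew} it defines an admissible product modulo $\hbar^2$.
Suppose that $\mu_1,\dots,\mu_n$ are $\Gamma$-equivariant and
admissible. The admissible choices of $\mu_{n+1}$ form an affine
space stable under $\Gamma$, which is nonempty by Lemma
\ref{lem:extend}. Averaging gives a $\Gamma$-equivariant choice. In
the limit we obtain a $\Gamma$-equivariant $\mu$, and the formula for
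$*$ then defines an associative product on $A[[\hbar]]$.
\end{proof}

\section{Examples without quantization}

Let $n\geq3$. A generator $\gamma$ of $\Gamma=\mathbb Z_n$ acts on
the real $(u,v)$-plane by a rotation of order $n$, and fixes the
remaining coordinates $z_r$. Consider the classes
\begin{align*}
\pi_{\mathrm I}&=(u^2+v^2)\,\partial_{z_1}\wedge\partial_{z_2}
+(z_1^2\gamma+z_2^2\gamma^{-1})\,\partial_u\wedge\partial_v
&&\text{on }V=\mathbb R^4,\\
\pi_{\mathrm{II}}&=(u^2+v^2)\,\partial_{z_1}\wedge(u\partial_u+v\partial_v)
+\gamma\,\partial_u\wedge\partial_v
&&\text{on }V=\mathbb R^3.
\end{align*}

\begin{theorem}\label{thm:counter}
The classes $\pi_{\mathrm I}$ and $\pi_{\mathrm{II}}$ are Poisson
structures on $S(V^*)\rtimes\mathbb Z_n$. Neither is the first order
term of a deformation modulo $\hbar^4$, over $\mathbb R$ or over
$\mathbb C$. In particular, neither is quantizable.
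\end{theorem}

\begin{proof}
Each identity component is the exterior product of two commuting
vector fields, so its Schouten square is zero. The Schouten bracket
of two twisted components is zero. The bracket of the identity
component with a twisted one has coefficients vanishing on $u=v=0$.
By (\ref{eq:bracket}), both classes are Poisson.

Suppose that $H$ is a deformation modulo $\hbar^4$ with one of these
first order terms. We may extend scalars to $\mathbb C$.

\medskip\noindent{\bf Step I:} the relations of $H$.

Put $x=u+iv$ and $y=u-iv$. Then $\gamma x\gamma^{-1}=\zeta x$ and
$\gamma y\gamma^{-1}=\zeta^{-1}y$ for a primitive $n$-th root of
unity $\zeta$. Let $e_j$, $j\in\mathbb Z_n$, be the primitive
idempotents of $\mathbb C\Gamma$, with $\gamma e_j=\zeta^je_j$. We
have $xe_j=e_{j+1}x$ and $ye_j=e_{j-1}y$. By (\ref{eq:normal}), the
generators have equivariant lifts to $H$ such that, modulo $\hbar^2$,
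\begin{equation}\label{eq:rel}
\begin{gathered}
{[x,y]}\equiv\hbar\sum_j(a_j-a_{j-1})e_j,\qquad
[z_r,z_s]\equiv\hbar\,\sigma_{rs}\,xy,\\
[z_r,x]\equiv\hbar\,\tau x^2y,\qquad
[z_r,y]\equiv\hbar\,\tau xy^2 .
\end{gathered}
\end{equation}
Here $\sigma$ is skew, and with $\kappa_\pm=-2i/(1-\zeta^{\mp1})$ the
data are
\[
\begin{array}{llll}
\pi_{\mathrm I}:&\sigma_{12}=1,&\tau=0,&
a_j=\kappa_+\zeta^jz_1^2+\kappa_-\zeta^{-j}z_2^2;\\[1mm]
\pi_{\mathrm{II}}:&\sigma=0,&\tau=1,&a_j=\kappa_+\zeta^j .
\end{array}
\]
In both cases the $a_j$ are $n$ distinct elements of $\mathbb C[z]$.

\medskip\noindent{\bf Step II:} passage to a graded algebra.

The monomials $\hbar^mz^Ix^by^ce_j$ with $m\leq3$ form a basis of
$H$. Give such a monomial the weight $2m+b+c$, and let $F^d$ be the
span of those of weight at least $d$. Then $[x,y]\in F^2$ and
$[z_r,z_s]\in F^4$. By equivariance, every monomial in $[z_r,x]$ has
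$b-c\equiv1$ modulo $n$. Hence $[z_r,x]\in F^5$. As $n\geq3$, its
monomials of weight $5$ with $m=2$ have $(b,c)=(1,0)$. The symmetric
statement holds for $[z_r,y]$.

Reordering a word in the generators thus produces only correction
terms of no smaller weight and of higher order in $\hbar$. It follows
that $F^dF^{d'}\subset F^{d+d'}$ and $[z_r,F^d]\subset F^{d+4}$. In
$\mathrm{gr}\,H$ the $z_r$ are central, and the first relation in
(\ref{eq:rel}) holds exactly. Therefore
\[
w=xy+\hbar\sum_ja_{j-1}e_j=yx+\hbar\sum_ja_je_j
\]
is central in $\mathrm{gr}\,H$; compare \cite[Section 5]{HOT}. The
monomials with $b=c$ span the commutative subalgebra
\[
\mathcal D=\bigoplus_j\big(\mathbb C[z,w,\hbar]/(\hbar^4)\big)e_j .
\]
An element of $\mathcal D$ commutes with $x$ only if its $n$
components are equal.

\medskip\noindent{\bf Step III:} the obstruction.

The map $[z_r,\cdot\,]$ induces a derivation $D_r$ of
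$\mathrm{gr}\,H$ of weight $4$, which kills $\hbar$ and the $e_j$. By
Step II,
\[
D_rx=xp_r,\qquad D_ry=q_ry,\qquad
p_r,q_r\in\mathcal D,\qquad
p_r\equiv q_r\equiv\hbar\tau w\pmod{\hbar^2},
\]
and $D_rz_s\in\mathcal D$. Applying $D_r$ to the second formula for
$w$ gives
\begin{equation}\label{eq:Dw}
D_rw=\sum_j\Big((p_r+q_r)(w-\hbar a_j)+\hbar\,D_ra_j\Big)e_j
\ \in\ \mathcal D .
\end{equation}
A derivation preserves the center, so the components of $D_rz_s$ and
of $D_rw$ do not depend on $j$. Their weights are $4$ and $6$, and we
know them modulo $\hbar^2$. Thus
\[
D_rz_s=\hbar\sigma_{rs}w+\hbar^2f_{rs},\qquad
D_rw=2\hbar\tau w^2+\hbar^2g_rw+\hbar^3h_r,
\]
with $f_{rs}=-f_{sr}$, $g_r$ and $h_r$ in $\mathbb C[z]$. Substitute
$w=\hbar a_j$ in the $j$-th component of (\ref{eq:Dw}). The
coefficient of $\hbar^3$ gives, for all $r$ and $j$,
\begin{equation}\label{eq:final}
2\tau a_j^2+g_ra_j+h_r
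=\sum_s(\sigma_{rs}a_j+f_{rs})\frac{\partial a_j}{\partial z_s}.
\end{equation}

For $\pi_{\mathrm{II}}$ this reads $2a_j^2+g_1a_j+h_1=0$. For
$\pi_{\mathrm I}$, take $z_2$ times the equation for $r=1$ minus
$z_1$ times the equation for $r=2$. Since $a_j$ is homogeneous of
degree two, we get
\[
(z_2g_1-z_1g_2)\,a_j+(z_2h_1-z_1h_2)=2a_j(a_j+f_{12}).
\]
In each case a polynomial of degree two over the field $\mathbb C(z)$
has the $n\geq3$ distinct roots $a_j$. This is a contradiction.
\end{proof}

\begin{corollary}
For these actions of $\mathbb Z_n$, $n\geq3$, on $\mathbb R^3$ and
$\mathbb R^4$, the Hochschild cochain complex of
$S(V^*)\rtimes\mathbb Z_n$ is not formal as a differential graded Lie
algebra.
\end{corollary}

\begin{proof}
Formality would give an $L_\infty$ morphism from the cohomology to
the complex inducing the identity on cohomology. For a Poisson
structure $\pi$, it would send the Maurer--Cartan element $\hbar\pi$
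to a quantization of $\pi$. This contradicts Theorem
\ref{thm:counter}.
\end{proof}

\begin{remark}
The examples are minimal in three respects. The degree of
$\pi_{\mathrm I}$ is the least possible, by Theorem \ref{thm:linear}.
The dimension for $\pi_{\mathrm{II}}$ is the least possible, since
$H^3(A,A)=0$ when $\dim V\leq2$. The obstruction appears at the first
possible order, since every Poisson structure extends modulo
$\hbar^3$. The action on $\mathbb R^4$ is faithful, abelian and
complex, so $\pi_{\mathrm I}$ satisfies every hypothesis of
\cite{HOT} except linearity.
\end{remark}

We leave two questions open. One is whether Theorem \ref{thm:twisted}
holds in the presence of elements with $l(\gamma)=3$ and
$\det\gamma=1$. The other is whether a Poisson structure with linear
identity component and twisted components of higher degree is always
quantizable.

\end{document}
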